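\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Soc}{\mathrm{Soc}}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal Linear Resolutions in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad conjectured that a locally Cohen--Macaulay subscheme of
codimension two in $\P^k$ having a linear resolution of ranks $n$,
$2n+r$, $n+r+1$ exists exactly when $n\le\binom{r+3-k}{2}$. In
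characteristic zero we prove this for all $k$ when $r\le k+1$, using
schemes with a thick linear component. We then prove that the bound
cannot be attained by any scheme with such a component when $r\ge k+48$
and $k$ is large compared with $r-k$. We do not decide the conjecture
for arbitrary schemes.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $0$, and let
$k\ge3$. After classifying linear monads on $\P^k$, Fl{\o}ystad
\cite{Fl} asked when there is a complex
\begin{equation}\label{cx}
 0\longrightarrow\Oc(-2)^n\longrightarrow\Oc(-1)^{2n+r}
 \longrightarrow\Oc^{n+r+1}
\end{equation}
whose first map is injective on every fiber and whose second map has
rank $n+r$ outside a set of codimension at least two. Such a complex
resolves $\Ic_X(r)$, where $X$ is locally Cohen--Macaulay of
codimension two and degree $\binom{r+1}{2}-n$ (or is empty). Put
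\[
 e=k-2,\qquad s=r-e.
\]
The conjecture in \cite{Fl} says that \eqref{cx} exists if and only if
$r\ge0$ and $n\le\binom{s+1}{2}$, where the bound is read as $0$ for
$s\le0$. We call the complex \emph{extremal} if $s\ge1$ and
$n=\binom{s+1}{2}$.

For $k=3$, the necessity of the bound is noted in \cite{Fl}. The
extremal schemes are then the curves of maximal genus among those of
degree $r$ lying on no surface of degree $<r$. They exist by the work of
Beorchia, Lella and Schlesinger \cite{BLS} and of Sammartano and
Schlesinger \cite{SS}. The basic examples are multiple lines; see also
\cite{Sch}. We know of no published result on the conjecture for
$k\ge4$ beyond classical examples such as the elliptic quintic scroll.

In this paper we examine the analogous schemes in higher dimension. The
\emph{type} of $X$ along a component is its Cohen--Macaulay type at the
generic point. This is one less than the number of local generators of
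$\Ic_X$. Call a linear component \emph{thick} if its type is at least
$k-2$. For $k=3$, every line contained in $X$ is thick. We prove the
following.
\begin{itemize}
\item The conjecture holds for $s\le3$ and all $k$, and the bound is
attained by schemes with a thick linear component
(Theorem~\ref{exist}).
\item If $s\ge50$, $n=\binom{s+1}{2}$ and $k-2\ge(n+1)(n+s)$, then no
extremal scheme has a thick linear component. If $k-2\ge2n(n+1)$, then
none has an ideal containing $I_\Lambda^r$ for a linear space $\Lambda$
of codimension two (Theorem~\ref{main}).
\end{itemize}
So the extremal multiple lines, whose ideals contain $I_\Lambda^r$, have
no counterpart of this kind in large dimension. The second result falls
short of a disproof of the conjecture, since we cannot show that an
extremal scheme must have a thick linear component.

The paper is organized as follows. Section~2 views \eqref{cx} as a
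module over the exterior algebra and attaches a Steiner bundle to each
point outside $X$. Section~3 derives the numerical bounds and constructs
the complexes with $s\le3$. Section~4 studies an extremal scheme along a
linear component and proves the main theorem.

\section{Linear Complexes and Steiner Bundles}

\subsection{Steiner bundles}
A \emph{Steiner bundle} on $\P^p$ is a locally free cokernel of an
injective map $A\otimes\Oc(-1)\to C\otimes\Oc$. Its first Chern class is
$\dim A$. The next lemma is the exterior power argument of Hoppe
\cite{Ho} and Bohnhorst--Spindler \cite{BS}.

\begin{lemma}\label{hoppe}
Let $\Gc$ be a Steiner bundle on $\P^p$. Every subsheaf of $\Gc$ of rank
$j\le p-1$ has $c_1\le0$.
\end{lemma}

\begin{proof}
A subsheaf with $c_1=m$ gives a nonzero section of
$(\bigwedge^j\Gc)(-m)$. This bundle has a resolution with $i$th term
$\mathrm{Sym}^iA\otimes\bigwedge^{j-i}C\otimes\Oc(-i-m)$,
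$0\le i\le j$. If $m>0$, then $H^i(\Oc(-i-m))=0$ for all these $i$, so
there is no such section.
\end{proof}

\subsection{The Bezout map}
Let $\P^k$ be the space of lines in a vector space $T$. Write the terms
of \eqref{cx} as $A\otimes\Oc(-2)$, $B\otimes\Oc(-1)$, $P\otimes\Oc$. As
in the Bernstein--Gel'fand--Gel'fand correspondence \cite{EFS}, the
differentials make $A\oplus B\oplus P$ a module over $\bigwedge T$. Thus
we have products $T\times A\to B$ and $T\times B\to P$ with
\[
 u(va)=-v(ua),\qquad ua\ne0\ \text{ whenever }u\ne0,\ a\ne0.
\]
We identify $P$ with $H^0(\Ic_X(r))$. The forms in $uB$ vanish at $u$.
If $q\notin X$, then $qA$ is the kernel of $q$ on $B$, and $qB$ consists
of all forms in $P$ vanishing at $q$. Let $\Ec$ be the Steiner bundle
$\mathrm{coker}(A\otimes\Oc(-1)\to B\otimes\Oc)$, so that
\begin{equation}\label{res}
 0\longrightarrow\Ec(-1)\longrightarrow P\otimes\Oc
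 \longrightarrow\Ic_X(r)\longrightarrow0.
\end{equation}

The product $\bigwedge^2T\otimes A\to P$ is a Bezout-type map, of the
kind that occurs in the Chow complexes of \cite{ES}.

\begin{lemma}\label{bez}
If $q\notin X$, $u\notin Kq$ and $a\ne0$, then $q(ua)\ne0$.
\end{lemma}

\begin{proof}
Let $A'=\{a:q(ua)=0\}$. For $a\in A'$ there is a unique $a'\in A$ with
$ua=qa'$. Since $u(qa')=0$, we have $a'\in A'$. If $A'\ne0$, an
eigenvector of $a\mapsto a'$ satisfies $(u-cq)a=0$ for some $c\in K$,
which is impossible.
\end{proof}

Fix $q\notin X$ and a complement of $Kq$ in $T$. On the space
$\P^{e+1}$ of lines through $q$, Lemma~\ref{bez} gives a Steiner bundle
\[
 \Gc=\mathrm{coker}\big(A\otimes\Oc(-1)\to qB\otimes\Oc\big)
\]
of rank $r$ with $c_1(\Gc)=n$. For $f\in qB$, write
$f(q+\lambda u)=\sum_{i=1}^r\lambda^if_i(u)$. The form
$q(ua)=-(u+cq)(qa)$ vanishes on the line through $q$ and $u$. Hence
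$f\mapsto f_i$ defines a map $\sigma_i:\Gc\to\Oc(i)$.

If a line $\ell$ misses $X$, then $P\to H^0(\Oc_\ell(r))$ is onto,
because $H^1(\Ec(-1)|_\ell)=0$. So the $\sigma_i$ are generically
independent. For $s\ge1$ we obtain an exact sequence
\begin{equation}\label{taylor}
 0\longrightarrow\Nc\longrightarrow\Gc
 \xrightarrow{(\sigma_1,\dots,\sigma_s)}
 {\textstyle\bigoplus_{i=1}^s}\Oc(i)\longrightarrow\Cc\longrightarrow0,
\end{equation}
where $\Nc$ has rank $e$ and $\Cc$ is torsion.

\section{Numerical Bounds and Existence}

\subsection{Bounds}

\begin{lemma}\label{bound}
Every complex \eqref{cx} satisfies $r\ge0$ and $n\le\binom{s+1}{2}$. If
it is extremal, then:
\begin{enumerate}
\item $\Cc$ is supported in codimension at least two, and its cycle of
codimension two has degree at most $\binom{s+2}{3}$.
\item $\Ic_X$ has order at most $e$ along every linear space $\Lambda$
of codimension two.
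\end{enumerate}
\end{lemma}

\begin{proof}
We have $r=\mathrm{rank}\,\Gc\ge0$. If $s\le0$, then Lemma~\ref{hoppe}
applies to $\Gc$ itself and gives $n=0$. Otherwise it gives
\[
 0\ge c_1(\Nc)=n-\tbinom{s+1}{2}+c_1(\Cc),
\]
which proves the bound.

In the extremal case $c_1(\Cc)=c_1(\Nc)=0$, and $\Nc$ is slope
semistable by Lemma~\ref{hoppe}. By Bogomolov's inequality
\cite[Theorem~7.3.1]{HL}, a slope semistable torsion-free sheaf with
$c_1=0$ has $c_2\ge0$. Therefore
\[
 \mathrm{ch}_2(\Cc)=\sum_{i=1}^s\frac{i^2}{2}+\frac n2-c_2(\Nc)
 \le\binom{s+2}{3}.
\]
This is (1).

For (2), let $o$ be the order. The lines joining $q$ to $\Lambda$ form a
hyperplane in $\P^{e+1}$. On such a line, the restrictions of the forms
in $qB$ span a space of dimension at most $r-o$. If $o>e$, then
$r-o<s$. The hyperplane then lies in the support of $\Cc$, contradicting
(1).
\end{proof}

\subsection{Complexes from binary forms}
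Let $S_j$ be the space of binary forms of degree $j$ in $t_0,t_1$, with
$S_j=0$ for $j<0$. Take $T=S_1\oplus Z$, where $\dim Z=e+1$. For
$u=u_0t_0+u_1t_1$, the Jacobian operator
$D_u=u_0\,\partial/\partial t_1-u_1\,\partial/\partial t_0$ commutes
with multiplication by $u$.

Suppose $1\le s\le3$ and $s\le n\le\binom{s+1}{2}$. Write
\[
 n=a_1+\dots+a_m,\qquad s=a_1>\dots>a_m\ge1.
\]
Choose $b_0,b_1\ge s$ with $b_0+b_1=e+2s-1$, and put $b_j=a_j-1$ for
$2\le j\le m$. Set
\[
 A={\textstyle\bigoplus_i}S_{a_i-1},\qquad
 B={\textstyle\bigoplus_i}S_{a_i}\oplus{\textstyle\bigoplus_j}S_{b_j-1},
 \qquad P={\textstyle\bigoplus_j}S_{b_j}.
\]
These have dimensions $n$, $2n+r$ and $n+r+1$. Let $\Psi(z)$ be a matrix
with $(j,i)$ entry in $S_{b_j-a_i}$, depending linearly on $z\in Z$. Let
$\Theta$ be a matrix with $(j,i)$ entry in $S_{b_j-a_i+1}$. At
$(u,z)\in T$, put $\Phi=\Psi(z)+\Theta D_u$ and define
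\begin{equation}\label{maps}
 A\to B,\quad f\mapsto(uf,-\Phi f);\qquad
 B\to P,\quad(g,h)\mapsto\Phi g+uh.
\end{equation}
These maps are linear in $(u,z)$, and their composition is zero.

\begin{lemma}\label{inj}
For general $\Psi$, the first map in \eqref{maps} is injective at every
point.
\end{lemma}

\begin{proof}
This is clear if $u\ne0$. For $u=0$, it suffices to show that the cone
of matrices $\psi\in\bigoplus S_{b_j-a_i}$ that are not injective on $A$
has codimension at least $e+1$. Such a matrix kills a vector $v=(v_i)$
with $v_i\in S_{a_i-l}$, where $1\le l\le s$ and the $v_i$ have no
common zero.

Since $s\le3$, either some $v_i$ is a nonzero constant, or $v_1,v_2$ are
coprime of degrees $2,1$. In both cases the $v_i$ generate all forms of
degree $\ge s-l$. So the first two rows of $\psi v=0$ impose
\[
 (b_0-l+1)+(b_1-l+1)=e+1+2(s-l)
\]
conditions on $\psi$. Up to scale, $v$ depends on at most $2(s-l)$
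parameters, unless $m=3$, $l=1$ and $v_3\ne0$. In that case there is one
more parameter, and the row $j=2$ imposes one more condition.
\end{proof}

\begin{lemma}\label{codim}
For general $\Theta$, the second map in \eqref{maps} has corank one
outside a set of codimension at least two.
\end{lemma}

\begin{proof}
We may ignore the locus $u=0$. For $u\ne0$, evaluate at the zero
$t=(-u_1,u_0)$ of $u$. By Euler's formula, the cokernel is that of the
$(m+1)\times m$ scalar matrix
\[
 \Psi(z)(t)+\Theta(t)\,\mathrm{diag}(a_1,\dots,a_m).
\]
As $\Theta$ varies, this runs over all matrices whose $(j,i)$ entry
vanishes for $j>i$. Among these, the matrices with a kernel have
codimension at least two. Indeed, a kernel vector whose last nonzero
entry is the $i$th depends on $i-1$ parameters and imposes $i+1$
conditions. The lemma follows by counting dimensions.
\end{proof}

\begin{theorem}\label{exist}
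Let $k\ge3$ and $r\le k+1$. A complex \eqref{cx} exists if and only if
$r\ge0$ and $n\le\binom{s+1}{2}$. For $1\le s\le3$, there is an extremal
scheme with a thick linear component.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{bound}. For $n=0$, take the $r$th power of the
ideal of a linear space of codimension two. Lemmas~\ref{inj}
and~\ref{codim} handle $1\le s\le n$.

The cases $1\le n<s$ follow from the case $s=n$ by basic double linkage.
Replace $\Ic_X$ by $w\Ic_X+(F)$, where $w$ is a general linear form and
$F\in H^0(\Ic_X(r+1))$ is general. By the mapping cone, this raises $r$
by one and preserves $n$.

Finally, along $\Lambda=\{u=0\}$ the second map in \eqref{maps} has rank
at most $n+m$. So the type along $\Lambda$ is at least $r-m\ge e$.
\end{proof}

\section{Extremal Schemes Along a Linear Component}

In Sections~4.1--4.3 we assume that $k\ge4$, that $s\ge3$, and that the
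complex is extremal. We also fix a subspace $Z\subset T$ of codimension
two such that the span $ZA\subset B$ of the products $za$ satisfies
\begin{equation}\label{small}
 \dim ZA\le n+r.
\end{equation}
Let $\Lambda\simeq\P^e$ be the corresponding linear space.

\subsection{The socle}
Put $\Soc=\mathcal{H}om(\Oc_\Lambda,\Oc_X)$.

\begin{lemma}\label{socle}
The space $\Lambda$ is a component of $X$, and both the type and the
order along it equal $e$. If there is a nonzero map
$\Soc(r-1)\to\Oc_\Lambda(m)$, then $m\ge n-s$.
\end{lemma}

\begin{proof}
Choose $ZA\subset C\subset B$ with $\dim C=n+r$. The cokernel $\Sc$ of
$A\otimes\Oc_\Lambda(-1)\to C\otimes\Oc_\Lambda$ is a Steiner subbundle
of $\Ec|_\Lambda$ of rank $e+s$. Let $\Tc$ be the kernel of
$\Sc\to P\otimes\Oc_\Lambda(1)$. If this map had rank $>s$, then $s+1$
of its components would have a kernel of rank $e-1$ with
$c_1\ge n-s-1>0$, contradicting Lemma~\ref{hoppe}. So
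$\mathrm{rank}\,\Tc\ge e$ and $c_1(\Tc)\ge n-s$.

By \eqref{res} and the Koszul resolution of $\Oc_\Lambda$,
\[
 \Tc\subset\mathcal{T}or_1(\Ic_X,\Oc_\Lambda)(r+1)=\Soc(r-1).
\]
Hence $\Lambda\subset X$, and the type is at least $e$. The type is at
most the order by the Hilbert--Burch theorem, and the order is at most
$e$ by Lemma~\ref{bound}. So both equal $e$, and $\Tc$ has the same rank
as $\Soc$.

A nonzero map $\Soc(r-1)\to\Oc_\Lambda(m)$ is therefore nonzero on
$\Tc$. Its kernel in $\Tc$ has rank $e-1$ and $c_1\ge n-s-m$. Now apply
Lemma~\ref{hoppe}.
\end{proof}

Choose coordinates $z_0,\dots,z_e,x,y$ such that $\Lambda=\{x=y=0\}$ and
$H=\{y=0\}$ is a general hyperplane through $\Lambda$. We may assume
that the point $q=\{z=y=0\}$ is not in $X$. Choose $F\in P$ with
\[
 F|_{y=0}=c(z)x^e+(\text{higher powers of }x),\qquad c\ne0,\quad\deg c=s.
\]
Let $L$ be the function field of $\Lambda$. After dehomogenizing by one
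of the $z_i$, the local ring of $X$ at the generic point of $\Lambda$ is
$R=L[[x,y]]/I$. Put $\m=(x,y)$ and
\[
 R_i=L[[x,y]]/(F,y^i),\qquad i\ge1.
\]
The monomials $x^ly^j$ with $l<e$ and $j<i$ form a basis of $R_i$, and
$x^{e-1}y^{i-1}$ spans its socle. Since $F$ has order $e$, we have
$\m^{e+i-1}R_i=0$.

As $R/yR$ has length $e$, multiplication by $y$ on $R$ has $e$ Jordan
blocks. Let $N$ be the size of the smallest one.

\begin{lemma}\label{block}
We have $R/y^NR=R_N$, the socle of $R$ has nonzero image in $R_N$, and
$N\le s+1$.
\end{lemma}

\begin{proof}
The surjection $R_N\to R/y^NR$ is between rings of length $eN$, so it is
an isomorphism. The socle of $R$ lies in the kernel of $y$, and both
have length $e$. Thus $I:y=I:\m$. The kernel vector of a block of size
$N$ is then a socle element outside $y^NR$.

Let $I'=I:y^{N-1}$. Then $I':y=I':\m$, so
$L[[x,y]]/I'\simeq y^{N-1}R$ has type $e$. Hence $I'$ has order at least
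$e$, and
\[
 e(N-1)+\tbinom{e+1}{2}\le\mathrm{length}\,R\le\deg X
 =es+\tbinom{e+1}{2}.\qedhere
\]
\end{proof}

\subsection{Pole orders}
Let $D\subset\Lambda$ be a prime divisor, with local ring $\oo$,
uniformizer $\pi$ and valuation $v_D$. Dehomogenize by a $z_i$ that does
not vanish on $D$. The image $M_i$ of $\oo[[x,y]]$ in $R_i$ is a free
$\oo$-module of rank $ei$. Define
\[
 d_i(D)=\max\{d:x^{e-1}y^{i-1}\in\pi^dM_i\},\qquad
 \delta_i=\sum_Dd_i(D)\deg D.
\]
If $v_D(c)=0$, then the monomial basis of $R_i$ is a basis of $M_i$ by
Weierstrass division. So the sum is finite.

The following subadditivity resembles the uniform bounds for symbolic
powers in \cite{ELS}. We prove it using the duality of linkage
\cite{PS}.

\begin{lemma}\label{subadd}
For $i,j\ge1$ we have $\delta_{i+j}\le\delta_i+\delta_j+s$.
\end{lemma}

\begin{proof}
Fix $D$ and let $Q=\oo[[x,y]]/(F)$. This is a Gorenstein local ring of
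dimension two, and $y$ is a nonzerodivisor. Write
$y^iQ=\mathfrak q_i\cap\cc_i$, where $\mathfrak q_i$ is the
$(x,y)$-primary component and $\cc_i$ is the intersection of the other
components. Then $Q/\mathfrak q_i=M_i$ and
$\cc_i\cc_j\subset\cc_{i+j}$. Let $(\pi^{p_i})$ be the image of $\cc_i$
in $Q/(x,y)=\oo$, so that $p_{i+j}\le p_i+p_j$. Since $\deg c=s$, it
suffices to prove
\begin{equation}\label{pi}
 p_i=d_i(D)+v_D(c).
\end{equation}

The module $\omega=\cc_i/y^iQ=\mathrm{Hom}_Q(M_i,Q/y^iQ)$ is a canonical
module of $M_i$. It is therefore isomorphic to
$\mathrm{Hom}_\oo(M_i,\oo)$. Localizing at $(x,y)$ embeds $\omega$ as a
lattice in $R_i$. So there is an $L$-linear functional $\rho$ on $R_i$
for which $(f,g)\mapsto\rho(fg)$ is a perfect pairing
$M_i\times\omega\to\oo$.

Write $F|_{y=0}=x^eh(x)$, so that $h(0)=c$. The annihilator of $(x,y)$
in $Q/y^iQ$ lies in $\omega$. It is generated by $hx^{e-1}y^{i-1}$,
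whose image in $R_i$ is $c\,x^{e-1}y^{i-1}$. This annihilator is dual to
$M_i/(x,y)=\oo$, so $\rho(c\,x^{e-1}y^{i-1})$ is a unit.

The element $\pi^{-d_i(D)}x^{e-1}y^{i-1}$ is part of a basis of $M_i$.
Its pairing with $g\in\omega$ is a unit times $g(0,0)\pi^{-d_i(D)}/c$,
and these values generate $\oo$. This proves \eqref{pi}.
\end{proof}

\subsection{Three estimates}
Put $j=s+1-N$, which is nonnegative by Lemma~\ref{block}.

\begin{lemma}\label{lower}
$\delta_N\ge n-s-j$.
\end{lemma}

\begin{proof}
A local section of $\Soc(r-1)$ maps to $g\,x^{e-1}y^{N-1}$ in $R_N$.
Here $g$ is a rational form in $z$ of degree $(r-1)-(e+N-2)=j$. Its pole
along $D$ has order at most $d_N(D)$. This defines a map
$\Soc(r-1)\to\Oc_\Lambda(j+\delta_N)$, which is nonzero by
Lemma~\ref{block}. Now apply Lemma~\ref{socle}.
\end{proof}

\begin{lemma}\label{upper}
$\delta_N\le n-\binom{j+1}{2}$.
\end{lemma}

\begin{proof}
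Fix $D$ and put $W_i=M_N\cap y^iR_N$. For $i\le N-2$, multiplication by
$y$ embeds $W_i/W_{i+1}$ in $W_{i+1}/W_{i+2}$. The lengths of the
cokernels add up to $t(D)=\mathrm{length}(W_1/yM_N)$. Since $x^{e-1}$ is
part of a basis of $W_0/W_1=\oo[x]/(x^e)$, we get $d_N(D)\le t(D)$.

Write $M_N/yM_N=\oo[x]/x^eJ_D$. The ideal $J_D$ has colength $t(D)$ and
contains $x^{N-1}$. Together, the $J_D$ define a subscheme $Y\subset H$
of codimension two, possibly empty. It lies on $\{x^{N-1}=0\}$ and has
degree at least $\delta_N$.

The forms $x^{-e}f|_H$ with $f\in P$ have degree $s$ and vanish on $Y$.
They have no common divisor, because $H$ is general and $c\ne0$. On a
general plane $\Pi\subset H$ they generate an ideal sheaf $\mathcal J$
of finite colength. The sheaf $\Ic_X(r-1)\otimes\Oc_\Pi$ is the cokernel
of $B\otimes\Oc_\Pi(-2)\to P\otimes\Oc_\Pi(-1)$, so its $H^1$ vanishes.
It maps onto $\mathcal J(s-1)$ with torsion kernel, and hence
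$H^1(\mathcal J(s-1))=0$.

Thus $Y\cap\Pi$ imposes independent conditions on the $n$-dimensional
space of ternary forms of degree $s-1$. The multiples of $x^{N-1}$
vanish on $Y\cap\Pi$ and form a subspace of dimension $\binom{j+1}{2}$.
So $\deg Y\le n-\binom{j+1}{2}$.
\end{proof}

\begin{lemma}\label{sum}
$\delta_1+\dots+\delta_N\le\binom{s+2}{3}$.
\end{lemma}

\begin{proof}
The space of lines through $q$ has coordinates $z,y$. We regard $D$ as a
subvariety of codimension two in it, with local ring
$O=\oo[y]_{(\pi,y)}$. The map $\sigma_i$ takes the coefficient of
$x^{r-i}$. Since $q\notin X$, the space $P$ contains a form that is
monic of degree $r$ in $x$. So the stalk of the sheaf $\Cc$ in
\eqref{taylor} is
\[
 \Cc_D=O[x]_{\le r}\big/\big(O[x]_{<e}+O\cdot P\big),
\]
and $O[x]_{\le r}$ maps onto $M_N$. Let $M_i^0\subset M_i$ be the
$\oo$-span of the monomial basis. As $P$ maps to zero in $R_N$, we
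obtain a surjection $\Cc_D\to M_N/M_N^0$.

Put $M_0=M_0^0=0$. The map $M_i\to M_{i-1}$ is onto and takes $M_i^0$
onto $M_{i-1}^0$. It kills $\pi^{-d_i(D)}x^{e-1}y^{i-1}$, whose class
generates a submodule of length $d_i(D)$ in $M_i/M_i^0$. By induction,
\[
 \mathrm{length}\,\Cc_D\ge d_1(D)+\dots+d_N(D).
\]
Multiply by $\deg D$, sum over $D$, and use Lemma~\ref{bound}.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $k\ge4$ and $s=r+2-k\ge50$. Suppose that a complex \eqref{cx} with
$n=\binom{s+1}{2}$ resolves $\Ic_X(r)$. Let $\Lambda\subset\P^k$ be a
linear space of codimension two, corresponding to $Z\subset T$. Then:
\begin{enumerate}
\item $\dim ZA>n+r$.
\item If $\Lambda$ is a component of $X$ of type $\tau$, then
$(n+1)(n+r-\tau)\ge k-1$.
\item If $k-2\ge(n+1)(n+s)$, then $\Lambda$ is not a thick component
of $X$.
\item If $k-2\ge2n(n+1)$, then $\Ic_\Lambda^r\not\subset\Ic_X$.
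\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) fails, so that \eqref{small} holds.
Lemmas~\ref{lower} and~\ref{upper} give $j(j-1)\le2s$. It follows that
$j\le s/5$, since otherwise $j\ge11$ and $j(j-1)\ge10j>2s$.

By Lemma~\ref{subadd}, $\delta_i+\delta_{N-i}\ge\delta_N-s$ for
$0<i<N$. Summing over $i$ and using Lemmas~\ref{sum} and~\ref{lower}, we
get
\[
 \binom{s+2}{3}\ge\frac{(s-j)(n-2s-j)}{2}
 \ge\frac{2s}{5}\Big(\frac{s^2}{2}-\frac{17s}{10}\Big)
 =\frac{s^3}{5}-\frac{17s^2}{25}.
\]
This is equivalent to $s/30\le59/50+1/(3s)$, which is false for
$s\ge50$. This proves (1).

For (2), let $z^*\in Z$ be general. Its action $B\to P$ has rank
$\nu=n+r-\tau$, the largest rank that occurs in $Z$. Let $B_0$ be its
kernel and $P_0$ its image. Then $ZB_0\subset P_0$. This observation of
Flanders \cite{Fla} follows by taking the coefficient of $\lambda$ in
the minors of size $\nu+1$ of $z^*+\lambda z$.

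The subspace $Z_1=\{z\in Z:zA\subset B_0\}$ has dimension at least
$k-1-n\nu$. For $z\in Z_1$, $z'\in Z$ and $a\in A$, we have
$z(z'a)=-z'(za)\in P_0$. Thus $Z_1(ZA)\subset P_0$.

Take $q\notin X$. Since $\dim qA=n$ and $\dim B=2n+r$, part (1) gives
$a\ne0$ with $qa\in ZA$. The map $z\mapsto z(qa)=-q(za)$ sends $Z_1$
into $P_0$, and it is injective by Lemma~\ref{bez}. Hence
$k-1-n\nu\le\nu$, which is (2).

If $\Lambda$ is thick, then $r-\tau\le s$, so (3) follows from (2).

Finally, suppose that $\Ic_\Lambda^r\subset\Ic_X$. Then $X$ is supported
on $\Lambda$. Comparing degrees shows that $\Ic_X/\Ic_\Lambda^r$ has
length $n$ at the generic point. The socle of $L[[x,y]]/\m^r$ has length
$r$, so $\tau\ge r-n$. Now (4) follows from (2).
\end{proof}

\begin{remark}
Part (1) holds for every $k\ge4$. To disprove Fl{\o}ystad's conjecture,
it would therefore suffice to find one pair $k\ge4$, $s\ge50$ for which
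every extremal complex has a subspace $Z$ satisfying \eqref{small}. The
complexes \eqref{maps} have such a subspace, since for them
$ZA\subset\bigoplus_jS_{b_j-1}$. We do not know whether one must exist
when $s$ is large.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLS} V.~Beorchia, P.~Lella and E.~Schlesinger, \emph{The
maximum genus problem for locally Cohen--Macaulay space curves}, Milan
J. Math. \textbf{86} (2018), 137--155.

\bibitem{BS} G.~Bohnhorst and H.~Spindler, \emph{The stability of
certain vector bundles on $\P^n$}, in Complex Algebraic Varieties,
Lecture Notes in Math. \textbf{1507}, Springer, 1992, 39--50.

\bibitem{ELS} L.~Ein, R.~Lazarsfeld and K.~Smith, \emph{Uniform bounds
and symbolic powers on smooth varieties}, Invent. Math. \textbf{144}
(2001), 241--252.

\bibitem{EFS} D.~Eisenbud, G.~Fl{\o}ystad and F.-O.~Schreyer,
\emph{Sheaf cohomology and free resolutions over exterior algebras},
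Trans. Amer. Math. Soc. \textbf{355} (2003), 4397--4426.

\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow
forms via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003),
537--579.

\bibitem{Fla} H.~Flanders, \emph{On spaces of linear transformations
with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Fl} G.~Fl{\o}ystad, \emph{Monads on projective spaces}, Comm.
Algebra \textbf{28} (2000), 5503--5516; arXiv:math/9806147.

\bibitem{Ho} H.~J.~Hoppe, \emph{Generischer Spaltungstyp und zweite
Chernklasse stabiler Vektorraumb\"undel vom Rang $4$ auf $\P_4$}, Math.
Z. \textbf{187} (1984), 345--360.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The Geometry of Moduli
Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es
alg\'ebriques I}, Invent. Math. \textbf{26} (1974), 271--302.

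\bibitem{SS} A.~Sammartano and E.~Schlesinger, \emph{Initial ideals of
weighted forms and the genus of locally Cohen--Macaulay curves},
arXiv:2501.00809.

\bibitem{Sch} E.~Schlesinger, \emph{Multiple lines of maximum genus in
$\P^3$}, arXiv:2501.02574.

\end{thebibliography}
\end{document}
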